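\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\d}{\mathrm d}
\newcommand{\ds}{\mathrm ds}
\newcommand{\dt}{\mathrm dt}
\newcommand{\dx}{\mathrm dx}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\BL}{\mathrm{BL}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
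\newtheorem{Asm}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\title{Convergence of Potential Mean-Field Games\\ via an Envelope Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
H\"ofer recently showed that, in a discounted potential mean-field game on the torus, equilibria slow down as time grows and can accumulate only at stationary equilibria. We give a simpler proof under the same hypotheses. A player gains nothing by following the equilibrium strategy with a shifted clock. The first-order condition for this deviation implies that the central planner's remaining cost, plus a multiple of the entropy, decreases along every equilibrium. This quantity is bounded from below by its definition. The only estimates needed on the value function are those obtained by comparing controls.
\end{abstract}

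\section{Introduction}

Mean-field games (MFGs) go back to Lasry and Lions \cite{LL} and Huang, Malham\'e, and Caines \cite{HMC}. When the interaction is not monotone, a game can have many equilibria, and their long-time behavior is delicate. For discounted \emph{potential} games, H\"ofer \cite{Hofer} proved that all limit points of an equilibrium are stationary. The purpose of this note is to give a shorter and more elementary proof of his theorem.

We begin with the model. Fix $\rho,\nu>0$ and a $d$-dimensional Brownian motion $W$ on a filtered probability space whose initial $\sigma$-field supports random variables of any law on $\T^d=(\R/2\pi\Z)^d$. A progressively measurable control $\alpha$ moves a player from $x\in\T^d$ to $X^{x,\alpha}_s=x+\int_0^s\alpha_r\,\d r+\sqrt{2\nu}\,W_s$ modulo $2\pi$. Against a flow $\boldsymbol\mu=(\mu_t)_{t\ge0}$ of probability measures, her value function is
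\begin{equation}\label{eq:value}
u(t,x):=\inf_\alpha\ \E\int_0^\infty e^{-\rho s}\Big(\frac12|\alpha_s|^2+f(X^{x,\alpha}_s,\mu_{t+s})\Big)\,\ds .
\end{equation}
The flow is an \emph{equilibrium} if the problem at $t=0$, with initial state of law $\mu_0$, has an optimal control whose state has law $\mu_s$ at each time $s$. A measure is a \emph{stationary equilibrium} if the corresponding constant flow is an equilibrium. Equilibria solve the system of Hamilton--Jacobi--Bellman (HJB) and Fokker--Planck equations
\begin{equation}\label{eq:MFG}\tag{MFG}
\left\{
\begin{aligned}
&-\partial_tu+\rho u-\nu\Delta u+\tfrac12|\nabla u|^2=f(x,\mu_t),\\
&\partial_tm=\nu\Delta m+\nabla\cdot(m\nabla u),\qquad \mu_t(\dx)=m(t,x)\,\dx .
\end{aligned}
\right.
\end{equation}

The game is potential if $f$ is the linear derivative of a functional $\cF$. To an equilibrium we then attach
\begin{equation}\label{eq:J}
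\cJ(t):=\int_0^\infty e^{-\rho s}\Big(\frac12\int_{\T^d}|\nabla u(t+s,\cdot)|^2\,\d\mu_{t+s}+\cF(\mu_{t+s})\Big)\,\ds,
\qquad \cV(t):=\cJ(t)+\nu\,\Ent(\mu_t),
\end{equation}
where $\Ent(\mu_t)=\int m\log m\,\dx$. Thus $\cJ(t)$ is the cost that a central planner assigns to the remainder of the equilibrium. The equilibrium need not minimize this cost. Our key point is that individual optimality alone gives the envelope formula $\dot\cJ=\int u\,\partial_tm\,\dx$. One integration by parts then yields $\dot\cV=-\cQ$, where, as in \cite{Hofer},
$$
q:=u+\nu\log m,\qquad \cQ(t):=\int_{\T^d}|\nabla q(t,\cdot)|^2\,\d\mu_t .
$$
The quantity $\cQ$ controls the speed of $\mu_t$, and it also measures how far $m$ is from a multiple of $e^{-u/\nu}$. These two readings give the two parts of the theorem.

\begin{Thm}[H\"ofer {\cite[Theorem 1.1]{Hofer}}]\label{thm:main}
Under Assumption \ref{asm} below, every equilibrium $\boldsymbol\mu$ has the following properties.
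\begin{enumerate}[(i)]
\item For each $T>0$, $\ \sup_{s\in[0,T]}\d_\BL(\mu_t,\mu_{t+s})\to0$ as $t\uparrow\infty$.
\item All weak limit points of $\mu_t$ as $t\uparrow\infty$ are stationary equilibria. If the game has exactly one stationary equilibrium $\mu^\star$, then $\mu_t\to\mu^\star$ weakly.
\end{enumerate}
\end{Thm}

The only earlier proof we know of is H\"ofer's. It is based on the functional
\begin{equation}\label{eq:L}
\cL(t)=\rho\nu\,\Ent(\mu_t)+\frac{\nu^2}{2}\int_{\T^d}\frac{|\nabla m|^2}{m}\,\dx+\cF(\mu_t)-\frac12\cQ(t),
\end{equation}
and it has three technical steps, none of which is needed here.
\begin{itemize}
\item To compute $\dot\cL$, it differentiates both the Fisher information and $\cQ$ along the flow. We use the first-order condition at a minimum of a function of one real variable.
\item To bound $\cL$ from below, it proves time-uniform estimates on $\partial_tu$ and $\Delta u$ \cite[Lemma A.1]{Hofer}. Each term of $\cV$ is visibly bounded from below.
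\item To identify limit points, it proves that $\nabla u$ is stable, using heat kernel bounds and a singular Gr\"onwall inequality \cite[Lemma A.2]{Hofer}. We pass to the limit in $e^{u/\nu}m$, which contains no derivative of $u$.
\end{itemize}
A posteriori, $\cL=\rho\cV$ (Remark \ref{rmk}). The dissipation identity is therefore H\"ofer's, and so is the deduction of (i) from it. What we add is the representation \eqref{eq:J}, the envelope proof of the identity, and the argument for (ii).

Several of the ideas have antecedents. If $f$ does not depend on $\mu$, then $\dot\cV=-\cQ$ is the familiar decay of free energy for a Fokker--Planck equation, see Jordan, Kinderlehrer, and Otto \cite{JKO}. Rossi, Savar\'e, Segatti, and Stefanelli \cite{RSSS} apply variations in time to \emph{minimizers} of discounted actions in metric spaces and show that these are gradient flows of the value function. Cohen and Priya \cite{CP26} use a first-order sensitivity argument along the planner's optimal trajectory in a finite-state model. Hofbauer and Sorger \cite{HS} study the long-run behavior of discounted perfect-foresight paths in finite potential games. For the large-horizon limit of potential MFGs, see Masoero \cite{Mas} and Cardaliaguet and Masoero \cite{CM}.

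\medskip
Our hypotheses are those of \cite{Hofer}.

\begin{Asm}\label{asm}
The function $f:\T^d\times\cP(\T^d)\to\R$ has two properties.
\begin{enumerate}[(i)]
\item It is a linear derivative of some $\cF:\cP(\T^d)\to\R$ with $\inf\cF>-\infty$.
\item It is $C^2$ in $x$ and $C^1$ in $\mu$, with $\sup_\mu\|f(\cdot,\mu)\|_{C^2}<\infty$. Its linear derivative $\delta_\mu f(x,\mu,y)$ has jointly continuous derivatives $\nabla_x\delta_\mu f$, $\nabla_y\delta_\mu f$, $\partial_{x_i}\partial_{y_j}\delta_\mu f$, and $\Delta_y\delta_\mu f$.
\end{enumerate}
\end{Asm}

In particular, $f$ is Lipschitz in $(x,\mu)$. We use two classical facts, which are also the starting point of \cite{Hofer}.
\begin{enumerate}[(a)]
\item For an equilibrium, $\mu_t$ has a density $m(t,\cdot)>0$ when $t>0$. The functions $u$ and $m$ belong to $C^{1,2}((0,\infty)\times\T^d)$ and solve \eqref{eq:MFG}.
\item For a constant flow $\bar\mu$, the value function \eqref{eq:value} is a time-independent function $\bar u\in C^2(\T^d)$, and the feedback $-\nabla\bar u$ is optimal. This feedback leaves $e^{-\bar u/\nu}\,\dx$ invariant. Hence $\bar\mu$ is a stationary equilibrium if it is a multiple of $e^{-\bar u/\nu}\,\dx$.
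\end{enumerate}
They follow from dynamic programming and verification \cite{FS}, together with interior Schauder theory and the strong maximum principle \cite{LSU}; see also \cite{CP19}. Schauder theory applies because an optimal control has finite discounted energy, which makes $(t,x)\mapsto f(x,\mu_t)$ locally H\"older continuous. Neither fact involves the potential structure or a bound that is uniform in time.

\medskip
{\bf Structure.} Section \ref{sec:proof} contains the whole proof. It derives the envelope formula, then the dissipation identity, and then parts (i) and (ii) of Theorem \ref{thm:main}.

\medskip
{\bf Notation.} We write $\mu(\varphi)=\int\varphi\,\d\mu$. The space $\cP(\T^d)$ of probability measures is compact under weak convergence. It is metrized by $\d_\BL(\mu,\mu')=\sup|\mu(\varphi)-\mu'(\varphi)|$, the supremum being over $\|\varphi\|_\infty+\mathrm{Lip}(\varphi)\le1$. That $f$ is a linear derivative of $\cF$ means
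\begin{equation}\label{eq:linear}
\cF(\mu')-\cF(\mu)=\int_0^1\!\int_{\T^d}f\big(x,(1-\theta)\mu+\theta\mu'\big)\,(\mu'-\mu)(\dx)\,\d\theta,\qquad\mu,\mu'\in\cP(\T^d).
\end{equation}
Subscripts indicate time and dots indicate time derivatives. For example, $u_t=u(t,\cdot)$, $f_t=f(\cdot,\mu_t)$, and $\dot m_t=\partial_tm(t,\cdot)$.

\section{Long-time behavior}\label{sec:proof}

Fix an equilibrium, and let $M$ be a common bound for $|f|$, $|\nabla_xf|$, and $|\Delta_xf|$. Then
\begin{equation}\label{eq:bounds}
|u|\le M/\rho,\qquad |\nabla u|\le M/\rho .
\end{equation}
For the first inequality, take $\alpha=0$ in \eqref{eq:value} and note that $|\alpha|^2\ge0$. For the second, use the same control from two starting points. Moreover, integrating by parts in the Fokker--Planck equation gives
\begin{equation}\label{eq:FP}
\int_{\T^d}\varphi\,\dot m_t\,\dx=\mu_t(\nu\Delta\varphi-\nabla u_t\cdot\nabla\varphi)=-\mu_t(\nabla q_t\cdot\nabla\varphi),\qquad t>0,\quad\varphi\in C^2(\T^d).
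\end{equation}

Consider a player who enters the game at time $t$ with law $\mu_r$ and behaves as the population does from time $r$ onward. Her expected cost is
$$
\cC(r,t):=\cK(r)+\int_0^\infty e^{-\rho s}\mu_{r+s}(f_{t+s})\,\ds,
\qquad
\cK(r):=\frac12\int_r^\infty e^{-\rho(s-r)}\mu_s(|\nabla u_s|^2)\,\ds .
$$
The next lemma uses the fact that this cannot be less than her optimal cost $\mu_r(u_t)$.

\begin{Lem}[Envelope formula]\label{lem:envelope}
For $t>0$, $\ \dot\cJ(t)=\int_{\T^d}u_t\,\dot m_t\,\dx$.
\end{Lem}

\begin{proof}
\emph{Step 1. Shifting the clock does not pay.} Let $r,t>0$. By \eqref{eq:FP} and the HJB equation,
$$
-\frac{\d}{\ds}\Big[e^{-\rho s}\mu_{r+s}(u_{t+s})\Big]
=e^{-\rho s}\mu_{r+s}\Big(f_{t+s}+\frac12|\nabla u_{r+s}|^2-\frac12|\nabla u_{r+s}-\nabla u_{t+s}|^2\Big).
$$
Integrating over $s\ge0$, which \eqref{eq:bounds} permits, we obtain
\begin{equation}\label{eq:shift}
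\mu_r(u_t)\le\cC(r,t),\qquad\text{with equality if }r=t .
\end{equation}

\emph{Step 2. First-order condition.} Since $f$ is continuous and $(m_{t+h}-m_t)/h\to\dot m_t$ uniformly, \eqref{eq:linear} gives $\frac{\d}{\dt}\cF(\mu_t)=\int f_t\,\dot m_t\,\dx$. By \eqref{eq:bounds} and \eqref{eq:FP}, $|\int f_t\,\dot m_r\,\dx|\le\nu M+M^2/\rho$ for all $r,t>0$. Also, $\cK$ is $C^1$. We may therefore differentiate both $\cJ(t)=\cK(t)+\int_0^\infty e^{-\rho s}\cF(\mu_{t+s})\,\ds$ and $\cC(\cdot,t)$ under the integral sign, and the results agree:
$$
\dot\cJ(t)=\dot\cK(t)+\int_0^\infty e^{-\rho s}\int_{\T^d}f_{t+s}\,\dot m_{t+s}\,\dx\,\ds=\partial_r\cC(r,t)\big|_{r=t}.
$$
By \eqref{eq:shift}, the function $r\mapsto\cC(r,t)-\mu_r(u_t)$ on $(0,\infty)$ has a minimum at $r=t$. Its derivative vanishes there, so $\partial_r\cC(r,t)|_{r=t}=\int u_t\,\dot m_t\,\dx$.
\end{proof}

\begin{Prop}\label{prop:dissipation}
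We have $\dot\cV=-\cQ$ on $(0,\infty)$, and $\int_1^\infty\cQ(t)\,\dt<\infty$.
\end{Prop}

\begin{proof}
Mass is conserved, so $\frac{\d}{\dt}\Ent(\mu_t)=\int\log(m_t)\,\dot m_t\,\dx$. Lemma \ref{lem:envelope} and \eqref{eq:FP} with $\varphi=q_t$ give
$$
\dot\cV(t)=\int_{\T^d}q_t\,\dot m_t\,\dx=-\cQ(t).
$$
Since $\cJ\ge\rho^{-1}\inf\cF$ and $m\log m\ge-1$, the function $\cV$ is bounded from below. As $\cQ$ is continuous and non-negative, $\int_1^\infty\cQ\,\dt\le\cV(1)-\inf\cV<\infty$.
\end{proof}

Part (i) of Theorem \ref{thm:main} now follows as in \cite{Hofer}.

\begin{Cor}\label{cor:slow}
For each $T>0$,
$$
\sup_{s\in[0,T]}\d_\BL(\mu_t,\mu_{t+s})\le\Big(T\int_t^\infty\cQ(r)\,\d r\Big)^{1/2}\longrightarrow0\qquad\text{as }t\uparrow\infty .
$$
\end{Cor}

\begin{proof}
By mollification, it suffices to test against smooth $\varphi$ with $|\nabla\varphi|\le1$. For these, \eqref{eq:FP} and the Cauchy--Schwarz inequality give $|\frac{\d}{\d r}\mu_r(\varphi)|\le\cQ(r)^{1/2}$. Integrate over $[t,t+s]$ and apply Cauchy--Schwarz in time. The resulting bound tends to zero by Proposition \ref{prop:dissipation}.
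\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Suppose that $t_n\uparrow\infty$ and $\mu_{t_n}\to\bar\mu$. Since $\cQ$ is integrable, there are $\tau_n\in[t_n,t_n+1]$ with $\cQ(\tau_n)\to0$. By Corollary \ref{cor:slow}, $\mu_{\tau_n+s}\to\bar\mu$ for each $s\ge0$. Let $\bar u$ be the value function of the constant flow $\bar\mu$. Using the same controls in the two problems \eqref{eq:value}, and then dominated convergence, we find
\begin{equation}\label{eq:u-limit}
\|u_{\tau_n}-\bar u\|_\infty\le\int_0^\infty e^{-\rho s}\,\|f(\cdot,\mu_{\tau_n+s})-f(\cdot,\bar\mu)\|_\infty\,\ds\longrightarrow0 .
\end{equation}
Let $\varphi\in C^\infty(\T^d)$. Because $e^{u/\nu}m=e^{q/\nu}$, an integration by parts gives
$$
\big|\mu_t(e^{u_t/\nu}\nabla\varphi)\big|
=\frac1\nu\big|\mu_t(\varphi\,e^{u_t/\nu}\nabla q_t)\big|
\le\frac1\nu\,e^{M/(\rho\nu)}\,\|\varphi\|_\infty\,\cQ(t)^{1/2}.
$$
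Take $t=\tau_n$ and use \eqref{eq:u-limit} to get $\bar\mu(e^{\bar u/\nu}\nabla\varphi)=0$. The measure $e^{\bar u/\nu}\bar\mu$ thus has zero distributional gradient, so it is a multiple of Lebesgue measure. By fact (b), $\bar\mu$ is a stationary equilibrium.

If $\mu^\star$ is the only stationary equilibrium, then it is the only limit point of $\mu_t$ in the compact space $\cP(\T^d)$, and so $\mu_t\to\mu^\star$.
\end{proof}

\begin{Rmk}\label{rmk}
The relation with \eqref{eq:L}, which was not used above, can be seen as follows. Differentiating the discounted integral \eqref{eq:J} directly gives $\dot\cJ=\rho\cJ-\frac12\mu_t(|\nabla u_t|^2)-\cF(\mu_t)$. On the other hand, $\dot\cJ=-\mu_t(\nabla q_t\cdot\nabla u_t)$ by Lemma \ref{lem:envelope} and \eqref{eq:FP}. Hence
$$
\rho\cJ(t)=\cF(\mu_t)+\tfrac12\mu_t(|\nabla q_t-\nabla u_t|^2)-\tfrac12\cQ(t).
$$
Since $\nabla q-\nabla u=\nu\nabla m/m$, this says that $\cL=\rho\cV$.
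\end{Rmk}

\end{document}
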